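\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\HH{\mathcal H}
\newcommand\Emin{\mathcal E^{\alpha}_{\mathrm{min}}}
\newcommand\nn{\mathbf n}
\newcommand\Sh{\mathfrak S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}{\Large\bf
Sheffer homeomorphisms via Cauchy's inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit (2019) extended a theorem of Grabiner to the dual $\Phi'$ of a complex nuclear space. Under holomorphy assumptions on the generating function, they showed that a Sheffer operator is a linear self-homeomorphism of $\Emin(\Phi')$, the space of entire functions of order at most $\alpha\in[0,1]$ and minimal type. We give a short, self-contained proof of their theorem in full generality. It rests on Cauchy's inequality for the generating function, taken on a circle whose radius depends on both the degree and the point. This one estimate covers the operator, its inverse and all orders $\alpha$. We also show by an example that the assumption on the compositional inverse cannot be dropped.
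}

\section{Introduction}

A {\it Sheffer sequence} on $\C$ consists of monic polynomials $s_n$ generated by
$$\sum_{n=0}^\infty\frac{u^n}{n!}\,s_n(z)=\frac{\exp[za(u)]}{r(a(u))},\qquad a(u)=u+\cdots,\quad r(u)=1+\cdots.$$
Its {\it Sheffer operator} $\Sh$ sends $z^n$ to $s_n(z)$. Grabiner \cite{Grabiner} showed that, if $a$ and $r$ are holomorphic near zero and $\alpha\in[0,1]$, then $\Sh$ extends to a self-homeomorphism of the space of entire functions of order at most $\alpha$ and minimal type.

Sheffer sequences in infinitely many variables were studied systematically in \cite{FKLO}. For order one, results of Grabiner's type go back to \cite{KSWY,KSS}, where the role of $r$ is played by the Laplace transform of a probability measure; see also \cite{JKMS}. The general result, on the dual $\Phi'$ of an arbitrary nuclear space, is due to Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit \cite[Theorem~3.3]{FKLOS}. It is restated as Theorem~\ref{main} below.

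Their proof, the only one we know in this generality, starts by replacing the supremum norms on $\Emin(\Phi')$ with factorially weighted norms of the Taylor coefficients. The operator is then split into two factors. The umbral factor is expanded into multiple sums of tensor products, which are estimated term by term. The other factor is estimated in a third family of norms, by means of connection formulas from \cite{FKLO}. Both arguments are then repeated for the inverses.

The proof given here needs no factorization and no formula for the coefficients of the polynomials, and it bounds $\Sh$ in the norms that define the space. The whole idea can be seen in one variable. For small $|u|$, the generating function is bounded by $2e^{2|u||z|}$. Put $y=\max\{n,|z|\}$ and apply Cauchy's inequality on a circle of radius proportional to $n/y$. This gives
\begin{equation}\label{idea}
|s_n(z)|\le C^ny^n.
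\end{equation}
For $0<\alpha\le1$ we have $y^\alpha\le n+|z|^\alpha$. Hence, for $0<t\le1$,
$$\sup_{z\in\C}|s_n(z)|\,e^{-t|z|^\alpha}\le (Ce)^n\sup_{z\in\C}|z^n|\,e^{-t|z|^\alpha}.$$
In words: {\it replacing $z^n$ by $s_n(z)$ costs at most a geometric factor}. This factor is harmless, because the Taylor terms of a function of minimal type decay faster than any geometric sequence. Since $\Sh^{-1}$ is again a Sheffer operator, it needs no separate estimate.

The closest precedent is the bound for Appell polynomials in \cite{KSWY}, recalled in \cite[Subsection~3.1]{KSS}. There, too, Cauchy's inequality is applied to the generating function and followed by polarization and the kernel theorem. The radius there is fixed, which suits order one. We let it vary as in the usual saddle-point bound for an exponential, and so obtain \eqref{idea} and all orders at once. Our two lemmas are versions of standard estimates from \cite[Section~2]{KSWY} and \cite[Appendix]{FKLOS}. The formula for $\Sh^{-1}$ is inversion in the Sheffer group, see \cite{Roman} and, in infinite dimensions, \cite{FLO,AL}. Proofs of all three are included.

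Section~\ref{sec2} introduces the spaces and states the two lemmas, which are proved in the Appendix. Section~\ref{sec3} contains the theorem and its proof. Section~\ref{sec4}, on which the proof does not depend, treats Appell sequences for $\alpha>1$ and answers a question from \cite{FKLOS}.

\section{Entire functions on a co-nuclear space}\label{sec2}

\subsection{Preliminaries on Gel'fand triples}

As in \cite{FKLOS}, we work with the complexification
$$\Phi=\operatornamewithlimits{proj\,lim}_{\tau\in T}\HH_\tau\subset\HH_0\subset\operatornamewithlimits{ind\,lim}_{\tau\in T}\HH_{-\tau}=\Phi'$$
of a real Gel'fand triple. The set $T$ may be uncountable. The separable Hilbert spaces $\HH_\tau\subset\HH_0$ are directed by continuous embeddings, and $\Phi$ is dense in each of them. Every $\HH_\tau$ contains some $\HH_{\tau'}$ with a Hilbert--Schmidt embedding. The space $\HH_{-\tau}$ is dual to $\HH_\tau$ under the bilinear pairing $\langle\cdot,\cdot\rangle$.

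The norms of the symmetric Hilbert tensor powers $\HH_{\pm\tau}^{\odot n}$ are written $\|\cdot\|_{\pm\tau}$; for $n=0$ these spaces are $\C$. We put $\Phi^{\odot n}=\bigcap_\tau\HH_\tau^{\odot n}$ and $\Phi'^{\odot n}=\bigcup_\tau\HH_{-\tau}^{\odot n}$, with the projective and inductive limit topologies. Recall that a symmetric tensor is determined by its pairings with the powers $\xi^{\otimes n}$, $\xi\in\Phi$. See \cite{BK} for these constructions.

To dispose of constants, we adopt the following convention: {\it together with each norm $\|\cdot\|_\tau$, the family contains all its multiples $\lambda\|\cdot\|_\tau$, $\lambda>0$}. Enlarging $T$ in this way changes neither $\Phi$ nor $\Phi'$.

By an {\it $n$-homogeneous polynomial} we mean a function $p(u)=L(u,\dots,u)$, where $L$ is a symmetric $n$-linear form. Nuclearity enters only through the next lemma.

\begin{lemma}\label{kernel}
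For any $\tau\in T$ and $\varepsilon>0$, there is $\tau'\in T$ with $\HH_{\tau'}\subset\HH_\tau$ such that the following holds for all $n\ge1$.

{\rm(i)} If $\theta\in\Phi'^{\odot n}$ and $|\langle\theta,\xi^{\otimes n}\rangle|\le M$ for all $\xi\in\Phi$ with $\|\xi\|_\tau\le1$, then $\theta\in\HH_{-\tau'}^{\odot n}$ and $\|\theta\|_{-\tau'}\le\varepsilon^nM$.

{\rm(ii)} If an $n$-homogeneous polynomial $p$ on $\HH_{-\tau'}$ is bounded by $M$ on the unit ball, then $p(\omega)=\langle\omega^{\otimes n},\varphi\rangle$ on $\HH_{-\tau}$ for some $\varphi\in\HH_\tau^{\odot n}$ with $\|\varphi\|_\tau\le\varepsilon^nM$.
\end{lemma}

\subsection{The spaces $\Emin(\Phi')$}\label{spaces}

A function is {\it holomorphic} if it is continuous and holomorphic along complex lines. For $\alpha>0$, the space $\Emin(\Phi')$ consists of the functions $f:\Phi'\to\C$ that are entire on every $\HH_{-\tau}$ and satisfy
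$$\nn_\tau(f):=\sup_{\omega\in\HH_{-\tau}}|f(\omega)|\exp(-\|\omega\|_{-\tau}^\alpha)<\infty,\qquad\tau\in T.$$
These seminorms define its topology. By our convention they include all the weights $\exp(-t\|\omega\|^\alpha_{-\tau})$, $t>0$, so this is exactly the space of \cite{FKLOS}. The space $\mathcal E^0_{\mathrm{min}}(\Phi')$ is the projective limit of these spaces over $\alpha>0$.

Let $\mathcal P(\Phi')$ be the space of {\it polynomials}, i.e., finite sums of monomials $\langle\omega^{\otimes n},\varphi\rangle$ with $\varphi\in\Phi^{\odot n}$. Put
$$m_n:=\sup_{x>0}x^ne^{-x^\alpha},\qquad\text{so that}\qquad\nn_\tau\big(\langle\,\cdot^{\,\otimes n},\varphi\rangle\big)\le m_n\|\varphi\|_\tau.$$
Apart from $m_0=1$, we shall not need the values of these numbers.

A series of polynomials $p_n$ with $\sum_n\nn_\tau(p_n)<\infty$ for all $\tau$ converges in $\Emin(\Phi')$. Indeed, it converges uniformly on the balls of each $\HH_{-\tau}$, so its sum is entire there, and its tails tend to zero in each $\nn_\tau$.

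\begin{lemma}\label{taylor}
Let $\alpha>0$. Every $f\in\Emin(\Phi')$ is the pointwise sum of uniquely determined monomials $f_n(\omega)=\langle\omega^{\otimes n},\varphi^{(n)}\rangle$, $\varphi^{(n)}\in\Phi^{\odot n}$. For each $\tau\in T$ there is $\tau'\in T$, independent of $f$, such that
\begin{equation}\label{coeff}
m_n\|\varphi^{(n)}\|_\tau\le2^{-n}\,\nn_{\tau'}(f),\qquad n\ge0.
\end{equation}
\end{lemma}

Consequently, $\sum_nf_n$ converges to $f$ in $\Emin(\Phi')$, and $\mathcal P(\Phi')$ is dense. Since $f_n$ does not depend on $\alpha$, this remains true for $\alpha=0$.

\section{Sheffer operators}\label{sec3}

\subsection{Sheffer sequences on a co-nuclear space}

A {\it sequence of monic polynomials} on $\Phi'$ has the form $S^{(n)}(\omega)=\sum_{k=0}^nU_{n,k}\,\omega^{\otimes k}$, $n\ge0$, with continuous linear maps $U_{n,k}:\Phi'^{\odot k}\to\Phi'^{\odot n}$ and $U_{n,n}=\mathbf1$. It defines a linear operator on $\mathcal P(\Phi')$ by
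$$\Sh\langle\,\cdot^{\,\otimes n},\varphi\rangle=\langle S^{(n)}(\cdot),\varphi\rangle,\qquad\varphi\in\Phi^{\odot n}.$$
The unitriangular matrix $(U_{n,k})$ has an inverse of the same kind. So $\Sh$ is bijective, and $\Sh^{-1}$ is the operator of another sequence of monic polynomials, which we denote by $(R^{(n)})_{n=0}^\infty$.

One speaks of a {\it Sheffer sequence} and a {\it Sheffer operator} when
\begin{equation}\label{G}
G(\omega,\xi):=\sum_{n=0}^\infty\frac1{n!}\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle=\frac{\exp\langle\omega,A(\xi)\rangle}{\rho(A(\xi))}
\end{equation}
as formal power series in $\xi\in\Phi$, that is, degree by degree. Here
$$A(\xi)=\sum_{k=1}^\infty A_k\xi^{\otimes k},\qquad\rho(\xi)=1+\sum_{n=1}^\infty\langle\rho^{(n)},\xi^{\otimes n}\rangle,$$
the maps $A_k:\Phi^{\odot k}\to\Phi$ are linear and continuous, $A_1=\mathbf1$, and $\rho^{(n)}\in\Phi'^{\odot n}$. We write $B(\xi)=\sum_{k\ge1}B_k\xi^{\otimes k}$ for the formal compositional inverse of $A$.

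Following \cite{FKLOS}, we call $A$ {\it quasi-holomorphic} (on a neighborhood of zero) if every $\tau\in T$ admits $\sigma\in T$ and $C\ge0$ such that each $A_k$ has norm at most $C^k$ as an operator from $\HH_\sigma^{\odot k}$ to $\HH_\tau$. Our convention does not affect this property. By rescaling $\|\cdot\|_\sigma$, we may always take $C=1/2$.

\subsection{The homeomorphism theorem}

\begin{theorem}[\cite{FKLOS}]\label{main}
Let $\Sh$ be the Sheffer operator given by \eqref{G}. Suppose that $\rho$ is holomorphic near zero in $\Phi$ and that $A$ and $B$ are quasi-holomorphic. Then, for every $\alpha\in[0,1]$, the operator $\Sh$ has a unique continuous extension to $\Emin(\Phi')$, and this extension is a linear homeomorphism of $\Emin(\Phi')$ onto itself.
\end{theorem}

The expansion theorem of \cite{FKLOS} follows at once, since $\Sh$ and $\Sh^{-1}$ exchange Taylor series and Sheffer series.

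\begin{corollary}
Under the same assumptions, each $f\in\Emin(\Phi')$ is the sum in $\Emin(\Phi')$ of exactly one series $\sum_n\langle S^{(n)}(\cdot),\psi^{(n)}\rangle$ with $\psi^{(n)}\in\Phi^{\odot n}$. The $\psi^{(n)}$ are the Taylor kernels of $\Sh^{-1}f$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1: the inverse.} Formula \eqref{G} says that
$$\rho(A(\xi))\,\Sh e^{\langle\cdot,\xi\rangle}=\sum_{n=0}^\infty\frac1{n!}\langle\,\cdot^{\,\otimes n},A(\xi)^{\otimes n}\rangle.$$
In each degree in $\xi$ this is an identity between finite sums in $\mathcal P(\Phi')$. We may therefore apply $\Sh^{-1}$, which gives $\rho(A(\xi))e^{\langle\omega,\xi\rangle}=\sum_n\frac1{n!}\langle R^{(n)}(\omega),A(\xi)^{\otimes n}\rangle$. Substituting $B(\xi)$ for $\xi$, we get
\begin{equation}\label{Ginv}
\widetilde G(\omega,\xi):=\sum_{n=0}^\infty\frac1{n!}\langle R^{(n)}(\omega),\xi^{\otimes n}\rangle=\rho(\xi)\exp\langle\omega,B(\xi)\rangle.
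\end{equation}

{\it Step 2: the generating functions.} On the closed unit ball in $\Phi$ of one of our norms, $\rho$ is holomorphic and $|\rho-1|\le1$. On this ball $|\langle\rho^{(n)},\xi^{\otimes n}\rangle|\le1$ by Cauchy's inequality. Lemma~\ref{kernel}(i) thus gives $\kappa\in T$ with $\|\rho^{(n)}\|_{-\kappa}\le3^{-n}$ for $n\ge1$. Hence the series $\rho$ converges uniformly on the closed unit ball of $\HH_\kappa$, and there $|\rho-1|\le1/2$.

Fix $\tau\in T$. By quasi-holomorphy, there is $\sigma\in T$ such that $A_k\xi^{\otimes k}$ and $B_k\xi^{\otimes k}$ have norm at most $2^{-k}$ in both $\HH_\tau$ and $\HH_\kappa$ whenever $\xi\in\Phi$, $\|\xi\|_\sigma\le1$. For such $\xi$ and $|z|\le1$, the vectors $z\xi$, $A(z\xi)$ and $B(z\xi)$ have norm at most $|z|$ in both spaces. So, for $\omega\in\HH_{-\tau}$, the right-hand sides of \eqref{G} and \eqref{Ginv} satisfy
\begin{equation}\label{bound}
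|G(\omega,z\xi)|,\ |\widetilde G(\omega,z\xi)|\le2\exp\big(|z|\,\|\omega\|_{-\tau}\big),\qquad|z|\le1.
\end{equation}
All the series involved converge uniformly in $z$. By Weierstrass' theorem, these two functions of $z$ are continuous on the closed disk, holomorphic inside, and have the formal expansions \eqref{G} and \eqref{Ginv} as their Taylor series.

{\it Step 3: Cauchy's inequality.} Let $0<\alpha\le1$, $n\ge1$ and $\omega\in\HH_{-\tau}$, and put
$$y:=\max\{n,\|\omega\|_{-\tau}\}.$$
On the circle $|z|=n/y\le1$, the right-hand side of \eqref{bound} is at most $2e^n$. Therefore
$$|\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle|\le n!\,(y/n)^n\,2e^n\le(2ey)^n,\qquad\|\xi\|_\sigma\le1.$$
Let $\sigma'$ be the index that Lemma~\ref{kernel} assigns to $\sigma$ and $\varepsilon=1/(2e^2)$. Part (i) of that lemma, the definition of $m_n$ and the inequality $y^\alpha\le n+\|\omega\|_{-\tau}^\alpha$ give, in turn,
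\begin{equation}\label{key}
\|S^{(n)}(\omega)\|_{-\sigma'}\le e^{-n}y^n\le m_n\exp(y^\alpha-n)\le m_n\exp(\|\omega\|_{-\tau}^\alpha).
\end{equation}
The final bound is trivially true for $n=0$. It also holds for $R^{(n)}$, since it was derived from \eqref{bound} alone.

{\it Step 4: summation.} Expand $f\in\Emin(\Phi')$ as in Lemma~\ref{taylor}, and let $\tau'$ be the index which that lemma assigns to $\sigma'$. By \eqref{key} and \eqref{coeff},
$$\nn_\tau(\Sh^{\pm1}f_n)\le m_n\|\varphi^{(n)}\|_{\sigma'}\le2^{-n}\,\nn_{\tau'}(f).$$
As $\tau$ was arbitrary, the two series $\Sh^{\pm1}f:=\sum_n\Sh^{\pm1}f_n$ converge in $\Emin(\Phi')$, and
$$\nn_\tau(\Sh^{\pm1}f)\le2\,\nn_{\tau'}(f).$$
They define continuous linear extensions of $\Sh$ and $\Sh^{-1}$. Because $\mathcal P(\Phi')$ is dense, the extensions are unique and inverse to each other. Finally, the two series do not depend on $\alpha$, so the case $\alpha=0$ follows by passing to the projective limit.
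\end{proof}

\section{Examples}\label{sec4}

\subsection{Appell sequences and orders greater than one}

A different choice of $y$ recovers \cite[Theorem~3.10]{FKLOS}. Let $A(\xi)=\xi$, $\beta>1$ and $1/\beta+1/q=1$. Suppose that the $n$th kernels of $\rho$ and $1/\rho$ have $\|\cdot\|_{-\kappa}$-norm at most $C^n(n!)^{-1/q}$ for some $\kappa\in T$ and $C>0$. The Hermite polynomials satisfy this with $\beta=2$. Then {\it the conclusion of Theorem~\ref{main} holds for all $\alpha\in[0,\beta]$}.

Indeed, rescale $\|\cdot\|_\kappa$ so that $C=1/2$. For $\|\xi\|_\kappa\le1$ and $z\in\C$,
$$|\rho(z\xi)|^{\pm1}\le\sum_{n=0}^\infty2^{-n}\big(|z|^{qn}/n!\big)^{1/q}\le2e^{|z|^q}.$$
So \eqref{bound} holds on all of $\C$ with the extra factor $e^{|z|^q}$. In Step~3, take $y=\max\{n^{1/\beta},\|\omega\|_{-\tau}\}$. On the circle $|z|=n/y$ the extra factor is at most $e^n$, and the choice $\varepsilon=1/(2e^3)$ absorbs it. The inequality $y^\alpha\le n+\|\omega\|^\alpha_{-\tau}$ now holds for $0<\alpha\le\beta$. Hence \eqref{key} and Step~4 remain valid.

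\subsection{A Sheffer operator with discontinuous inverse}

In \cite[Remark~3.4]{FKLOS} it is asked whether $B$ is quasi-holomorphic whenever $A$ is. The answer is negative, and Theorem~\ref{main} fails without the assumption on $B$. The reason is the loss of derivatives familiar from the inverse function problem in Fr\'echet spaces \cite{Hamilton}.

Let $\Phi$ be the space of sequences $(\xi_j)_{j\ge0}$ for which all the norms $\|\xi\|_l=\big(\sum_j(1+j)^{2l}|\xi_j|^2\big)^{1/2}$, $l=0,1,2,\dots$, are finite. Take $\rho=1$ and
$$A(\xi)_j=(1-j\xi_0)\,\xi_j,\qquad\text{so that}\qquad B(\xi)_j=\frac{\xi_j}{1-j\xi_0}.$$
The quadratic map $A$ is quasi-holomorphic, since $A_2$ is bounded from $\HH_{l+1}^{\odot2}$ to $\HH_l$.

Let $\zeta=(0,1,1,\dots)\in\HH_{-1}$ and $p_{k,j}(\omega)=\omega_0^k\,\omega_j$ for $j\ge1$. Comparing the coefficients of $\xi_0^k\xi_j$ in \eqref{Ginv}, we find $(\Sh^{-1}p_{k,j})(\zeta)=k!\,j^k$. On the other hand, if $\|\cdot\|_\tau$ is a multiple of $\|\cdot\|_l$, then $\nn_\tau(p_{k,j})=O(j^l)$ as $j\to\infty$, for any fixed $k$ and $\alpha>0$. Taking $k=l+1$, we see that no seminorm $\nn_\tau$ dominates the functional $p\mapsto(\Sh^{-1}p)(\zeta)$. Thus {\it $\Sh^{-1}$ is discontinuous in the topology of $\Emin(\Phi')$ for every $\alpha\ge0$}. By Theorem~\ref{main}, $B$ is not quasi-holomorphic.

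\appendix
\section*{Appendix: Proofs of the lemmas in Section~\ref{sec2}}

\begin{proof}[Proof of Lemma~\ref{kernel}]
By nuclearity and rescaling, choose $\tau'$ so that the embedding $\HH_{\tau'}\subset\HH_\tau$ has Hilbert--Schmidt norm at most $\varepsilon/e$. The same bound holds for its dual $\HH_{-\tau}\subset\HH_{-\tau'}$. Write $H\subset K$ for the first embedding in case (i) and for the second in case (ii). In case (i), put $p(\xi)=\langle\theta,\xi^{\otimes n}\rangle$.

The symmetric $n$-linear form of $p$ is given by the polarization formula
$$L(u_1,\dots,u_n)=\frac1{2^nn!}\sum_{s\in\{\pm1\}^n}s_1\cdots s_n\,p(s_1u_1+\dots+s_nu_n).$$
On vectors of $K$-norm at most one, it is therefore bounded by $Mn^n/n!\le e^nM$. In case (i), extend $L$ from $\Phi$ to $K$ by continuity. For an orthonormal basis $(h_j)$ of $H$,
$$\sum_{j_1,\dots,j_n}|L(h_{j_1},\dots,h_{j_n})|^2\le e^{2n}M^2\Big(\sum_j\|h_j\|_K^2\Big)^n\le\varepsilon^{2n}M^2.$$
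So the numbers $L(h_{j_1},\dots,h_{j_n})$ are the coordinates of a tensor in $(H')^{\odot n}$ of norm at most $\varepsilon^nM$, and this tensor represents $L$ on $H$. In case (ii) it is the required $\varphi$. In case (i) it agrees with $\theta$ on all $\xi^{\otimes n}$, $\xi\in\Phi$, and so equals $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{taylor}]
Let $f_n(\omega)$ be the $n$th Taylor coefficient of the entire function $z\mapsto f(z\omega)$; homogeneity forces this choice. Then $f=\sum_nf_n$ pointwise. On each $\HH_{-\tau}$ we have $f_n(\omega)=\frac1{n!}d^nf(0)(\omega,\dots,\omega)$, where the derivative $d^nf(0)$ is a symmetric $n$-linear form (see e.g.\ \cite[Section~3.1]{Dineen}).

The case $n=0$ of \eqref{coeff} is trivial, so let $n\ge1$. Given $\tau$, take $\tau'$ from Lemma~\ref{kernel} with $\varepsilon=1/2$. For $\|\omega\|_{-\tau'}\le1$, Cauchy's inequality on the circle $|z|=x$ gives $x^ne^{-x^\alpha}|f_n(\omega)|\le\nn_{\tau'}(f)$. Taking the supremum over $x>0$, we get $m_n|f_n(\omega)|\le\nn_{\tau'}(f)$. By Lemma~\ref{kernel}(ii), $f_n$ is represented on $\HH_{-\tau}$ by a kernel $\varphi^{(n)}\in\HH_\tau^{\odot n}$ that satisfies \eqref{coeff}. This kernel is determined by the values of $f_n$ on $\Phi$. Hence it is the same for all $\tau$, and so belongs to $\Phi^{\odot n}$.
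\end{proof}

\end{document}
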